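\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Uo}{{\rm U}(1)}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\begin{center}
{\Large\bf On Anomalies before and after SSB and Number of Families in 331 Model and Its Extensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The gauge anomalies before and after the spontaneous symmetry breaking (SSB) are compared for fermions in arbitrary representations. Anomalies which cancel before the SSB cancel after it for all Yukawa couplings, so the restriction on the right-handed singlets of the 331 model proposed by Kiyan, Maekawa, Masuda and Taira is unnecessary. The converse fails, and we determine all the conditions which the anomalies before the SSB can impose on the number of light families. If one family can be embedded in a compact connected gauge group, the allowed family numbers are the multiples of one positive integer $d$, and every positive integer occurs as $d$. For $\SU(3m_1)\times\cdots\times\SU(3m_k)\times\SU(N)\times\Uo$, with color embedded $m_i$ times in the $i$-th factor, we find $d=\gcd(m_1,\dots,m_k)$. Thus $d=1$ for the 331 group, whereas $d=3$ for its extension $\SU(9)\times\SU(9)\times\SU(3)\times\Uo$, in which no set of heavy fermions can undo the rule that families come in threes. The proof uses a function of the color weights which is not a polynomial and which acts as a baryon number modulo a prime power.
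\end{abstract}

\section{Introduction}\label{int}

The anomalies of the standard model (SM) cancel family by family and leave the number of families free. In the 331 model \cite{PPF}, with the group $\SU(3)_C\times\SU(3)_L\times\Uo_X$, each family is anomalous, and the sum over three families is not. This is often regarded as an explanation of the family number, and it makes the relation between the anomalies before and after the SSB a question of physical interest.

Kiyan, Maekawa, Masuda and Taira \cite{KMMT} studied this relation. They distinguished the case (i), with all gauge invariant Yukawa couplings, from the case (ii), in which the quarks of the third family have no Yukawa couplings to the other two. They concluded that the anomaly coefficients remain zero after the SSB only in the case (ii). That conclusion is not correct. It follows from standard results \cite{Bardeen,GG} that the coefficients remain zero in both cases. The nontrivial question is the converse one: what does the cancellation before the SSB require of the light fermions, beyond the cancellation of their own SM anomalies?

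Earlier answers depend on the assumed fermion content. The rule of the 331 model, and its version for other numbers of colors \cite{Pleitez}, hold for particular multiplets. Other choices give one family \cite{PFS} or any number from two upward \cite{DMO}, and the systematic lists of anomaly-free sets in the 331 and 341 models \cite{lists} also start from a fixed stock of multiplets. Multiples of three have been obtained from anomalies in six dimensions \cite{DP} and of discrete symmetries \cite{GEM,WWY}, with specified fields or an additional exact symmetry. Fonseca \cite{Fonseca} allowed general representations and required only that the exotic fermions be vector-like under the SM group, but he did not impose the anomaly cancellation. Heavy fermions can carry anomalies of the broken group and leave Wess--Zumino terms behind \cite{DF}, and such terms can make an anomalous effective theory consistent \cite{Preskill}. One might therefore expect that suitable heavy fermions can remove any restriction on the family number.

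In this article we show that this expectation is false, and we find exactly which restrictions can survive. They are the conditions ``$d$ divides the number of families'', for $d=1,2,3,\dots$. We compute $d$ for a class of groups which contains the 331 group and realizes every value. No restriction is placed on the representations, and no discrete symmetry is assumed. The results are labelled (I)--(IV). The result (I) is standard and is included to correct \cite{KMMT}. To our knowledge (II)--(IV) are new.

In \S\ref{for}, the notations are fixed. In \S\ref{ssb}, the anomalies are expressed in terms of the mass eigenstates. In \S\ref{hea}, it is shown that only a congruence can remain after the SSB. The congruence is derived in \S\ref{tri}, and its sufficiency is proved in \S\ref{can}. In \S\ref{fam}, models are given for every $d$. Two standard computations are collected in the appendices.

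\section{Formalism}\label{for}

All fermions are written as left-handed Weyl fields in a representation $V$ of a compact gauge group $G$. We identify a representation with its character, so that products are tensor products. The integer combinations of representations form the ring $R(G)$.

Unless stated otherwise, the group left by the first stage of the SSB is
\begin{equation}
H=\SU(3)_C\times\SU(2)_L\times\Uo_Y ,
\end{equation}
with a fixed embedding in $G$. Hypercharges are integer multiples of a unit $y_0$ which divides $1/6$. Let $C$ be the color triplet, $D$ the weak doublet with $Y=0$, and $z^y$ the singlet with $Y=y$. One family is
\begin{equation}
F=CDz^{1/6}+\bar C\,(z^{-2/3}+z^{1/3})+Dz^{-1/2}+z .
\end{equation}

A representation is called real if it has a nondegenerate symmetric invariant bilinear form. A set of fermions admits a nondegenerate $H$-invariant mass matrix exactly when it is real under $H$. Any such matrix is the vacuum expectation value (VEV) of a scalar with a Yukawa coupling to $V$, and the scalar sector is left arbitrary. We write $W\simeq W'$ if $W-W'$ is a difference of real representations of $H$. Following \cite{Georgi,Fonseca}, we say that $V$ contains $n$ families if
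\begin{equation}\label{nfam}
V|_H\simeq nF .
\end{equation}
Neutral singlets are real and are not counted.

The local anomalies, including the mixed gravitational one, are given by
\begin{equation}
P_1(V)=\Tr_V h,\qquad P_3(V)=\Tr_V h^3 ,
\end{equation}
where $h$ runs over a Cartan subalgebra of $G$. We call $V$ anomaly-free if these polynomials vanish and there is no global anomaly on spin manifolds (Appendix.2). The family $F$ is anomaly-free under $H$.

For a factor $\SU(N_i)$ of $G$, let $A_i$ be the defining representation. The Dynkin index $\ell_i$ and, for $N_i\ge3$, the cubic coefficient $\alpha_i$ are defined for $h_i$ in the Lie algebra of this factor by
\begin{equation}
\Tr_V h_i^2=\ell_i(V)\,\Tr_{A_i}h_i^2,\qquad
\Tr_V h_i^3=\alpha_i(V)\,\Tr_{A_i}h_i^3 .
\end{equation}
Both are integers. The Dynkin index of $\SU(2)_L$ is written $\ell$, so that $\ell(D)=1$.

All anomalies are additive, and they vanish on real representations. Since $U+\bar U$ is real, a term $-U$ in an element of $R(G)$ can be replaced by $\bar U$ without changing the anomalies or the relation (\ref{nfam}). We may therefore use negative multiplicities freely. In particular,
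\begin{equation}
{\cal N}(G)=\{\,n\in\Z:\ \hbox{some anomaly-free $V$ contains $n$ families}\,\}
\end{equation}
is a subgroup of $\Z$. We say that one family can be embedded in $G$ if some $V$, possibly anomalous, satisfies (\ref{nfam}) with $n=1$.

\section{SSB and mass eigenstates}\label{ssb}

Let $L^a$ be the generators in $V$, including the broken ones. After the SSB the fermions are written as $\psi=U\psi'$ with a constant unitary matrix $U$, and the currents contain $\tilde L^a=U^\dag L^aU$. Bardeen \cite{Bardeen} showed that, after local counterterms are added, the anomaly does not depend on the scalar and pseudoscalar fields coupled to the fermions. It is therefore independent of the mass matrix. Its coefficients are \cite{GG}
\begin{equation}\label{trace}
\Tr\,\tilde L^a\{\tilde L^b,\tilde L^c\}=\Tr\,L^a\{L^b,L^c\},\qquad
\Tr\,\tilde L^a=\Tr\,L^a .
\end{equation}
Thus we have the following statement.

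\medskip\noindent
{\bf (I)} {\it Anomaly coefficients which vanish before the SSB vanish after it, for all Yukawa couplings and all VEVs.}
\medskip

Mixing of different representations does not affect this argument. In the model of \cite{KMMT}, for example, $T^8$ acts on the left-handed up-type quarks as
$Z=B^{u\dag}_L\,{\rm diag}(-1,-1,1)\,B^u_L/(2\sqrt3)$, where $B^u_L$ is their mixing matrix. The matrix $Z$ has flavor changing entries. However, the loop contains the sum over all flavors, $\sum Z_{ab}Z_{bc}Z_{ca}=-1/(24\sqrt3)$, which is independent of $B^u_L$.

The cases (i-a) and (i-b) of \cite{KMMT} are two choices of $U$, and the case (ii) is obtained by setting eight Yukawa couplings to zero. All three have the same coefficients. Hence the mixing of the third family with the other two is compatible with the anomaly cancellation.

\section{Anomalies of heavy fermions}\label{hea}

We turn to the converse. If the light fermions are anomaly-free under $H$, the polynomials $P_1(V)$ and $P_3(V)$ vanish on the Lie algebra of $H$, but not necessarily on that of $G$. We first show that heavy fermions can cancel a multiple of such an anomaly. In this section $H$ may be any closed connected subgroup of $G$.

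\medskip\noindent
{\bf (II)} {\it Let $G$ be compact and connected, and suppose that $V|_H$ has no local anomaly. Then there are an integer $e\ge1$ and an anomaly-free representation $V'$ of $G$ with $V'|_H\simeq e\,V|_H$.}
\medskip

Choose maximal tori $T_H\subset T_G$. Let $\Lambda_G$ be the weight lattice of $T_G$, so that $R(G)$ is the ring of Weyl invariants in $\Z[\Lambda_G]$. Put $B=\Q[\Lambda_G]$. The Taylor expansion $e^\mu=\sum_r\mu^r/r!$ identifies the completion $\hat B$ of $B$ at the identity with the ring of rational formal power series on the Cartan subalgebra.

For an element $w$ of the Weyl group, let $J_w\subset B$ be the ideal generated by $e^\mu-1$, where $\mu$ runs over the weights which are trivial on the torus $wT_Hw^{-1}$. Because a torus is connected, these are all the weights which vanish on its Lie algebra. The series $(e^\mu-1)/\mu$ is invertible for $\mu\ne0$. Hence $J_w\hat B$ is generated by the linear forms $\mu$, and it contains every rational polynomial vanishing on that Lie algebra.

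The polynomial $f=P_1(V)+P_3(V)/6$ is rational and Weyl invariant, and it vanishes on the Lie algebra of $T_H$. It therefore belongs to $J_w\hat B$ for every $w$. The completion of a Noetherian ring is flat \cite{AM}, so
\begin{equation}
\bigcap_w J_w\hat B=J\hat B,\qquad J=\bigcap_wJ_w .
\end{equation}
Since $J$ is dense in $J\hat B$, some element of $J$ has a Taylor expansion which agrees with $f$ through degree three. Its Weyl average has the same property and lies in $J$. Multiplying by a common denominator $e_1$, we obtain $E\in R(G)$ with
\begin{equation}
E|_H=0,\qquad P_1(E)=e_1P_1(V),\qquad P_3(E)=e_1P_3(V).
\end{equation}
Thus $e_1V-E$ has no local anomaly. Its global anomaly is a character of a finite group (Appendix.2), and is removed by taking a further multiple. This proves (II).

Applying (II) to a representation containing one family, we find
\begin{equation}\label{dG}
{\cal N}(G)=d\,\Z\quad\hbox{with}\quad d\ge1
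\end{equation}
for every compact connected $G$ in which one family can be embedded. It remains to find which values of $d$ occur.

\section{Triangle anomalies modulo $m$}\label{tri}

Let
\begin{equation}\label{G1}
G=\SU(N_1)\times\cdots\times\SU(N_k)\times K,\qquad N_i\ge3,
\end{equation}
where $K$ is any compact group. We assume that color is mapped trivially into $K$. The embeddings of $\SU(2)_L$ and $\Uo_Y$ are arbitrary.

\medskip\noindent
{\bf (III)} {\it Suppose that in each $A_i$ every nontrivial irreducible representation of color occurs with a multiplicity divisible by $m$. If $V$ contains $n$ families and $\alpha_1(V)=\dots=\alpha_k(V)=0$, then $m$ divides $n$.}
\medskip

It suffices to prove that each prime power $M=p^j$ dividing $m$ divides $n$. We construct an integer $\nu(V)$ which counts the families and is congruent modulo $M$ to a combination of the $\alpha_i(V)$.

Let $\Lambda=\Z^2$ be the color weight lattice, with the weights of $C$ equal to $(1,0)$, $(0,1)$ and $(-1,-1)$. Let $v(a)$ be the exponent of $p$ in the integer $a$, with $v(0)=\infty$. We define
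\begin{equation}\label{qdef}
q(a,b)=\begin{cases}a&\hbox{if } v(b)>v(a),\\ 0&\hbox{otherwise.}\end{cases}
\end{equation}
For $\mu,\kappa\in\Lambda$, $r\in\Z$ and $i\ge0$, this function satisfies
\begin{equation}\label{qprop}
q(r\mu)=r\,q(\mu),\qquad q(\mu+p^i\kappa)\equiv q(\mu)\pmod{p^i}.
\end{equation}
The first relation is immediate. For the second, write $\mu=(a,b)$. If $p^i$ divides $a$, both sides are divisible by $p^i$. If $v(a)<i$, the shift changes neither $v(a)$ nor the condition that $p^{v(a)+1}$ divides $b$. Both points then fall under the same line of (\ref{qdef}), and the relation follows.

We extend $q$ to $\Z[\Lambda]$ by $q(\sum u_\mu e^\mu)=\sum u_\mu q(\mu)$. Then
\begin{equation}\label{qC}
q(1)=0,\qquad q(C)=1,\qquad q(\bar X)=-q(X).
\end{equation}
A linear function of the weights would vanish on $C$, because the color generators are traceless. The function $q$ gives $C$ the value one, as the quark number does, while keeping the two properties (\ref{qprop}) of a linear function.

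Next consider
\begin{equation}
{\cal S}=\Big\{\sum_\mu u_\mu e^\mu\in\Z[\Lambda]\ :\ u_\mu\,\mu\in M\Lambda\ \hbox{ for every }\mu\Big\}.
\end{equation}
This is the set of elements annihilated modulo $M$ by the two derivations $e^{(a,b)}\mapsto ae^{(a,b)}$ and $e^{(a,b)}\mapsto be^{(a,b)}$. It is therefore a ring containing $\Z$. We claim that
\begin{equation}\label{key}
q(XY)\equiv(\dim X)\,q(Y)\pmod M\qquad(X\in{\cal S},\ Y\in\Z[\Lambda]),
\end{equation}
where $\dim X$ is the sum of the coefficients of $X$. It is enough to take $X=ue^\kappa$ with $u\kappa\in M\Lambda$, and $Y=e^\mu$. If $M$ divides $u$ there is nothing to prove. Otherwise $\kappa\in p^{j-v(u)}\Lambda$, and (\ref{qprop}) gives $u\,q(\mu+\kappa)\equiv u\,q(\mu)$ modulo $p^j$.

Let $V_c$ denote the restriction of $V$ to color. Then
\begin{equation}\label{inS}
V_c\in{\cal S}\qquad\hbox{for every }V\in R(G).
\end{equation}
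Indeed, $R(G)$ is generated by $R(K)$ and the exterior powers $\wedge^sA_i$. The elements of $R(K)$ restrict to integers. By hypothesis $(A_i)_c=u_i+mB_i$, with an integer $u_i\ge0$ and a color representation $B_i$. Hence
\begin{equation}
\sum_st^s(\wedge^sA_i)_c=(1+t)^{u_i}\Big(\sum_st^s\wedge^sB_i\Big)^m ,
\end{equation}
and both derivations annihilate the right side modulo $m$.

We now include the weak isospin. Decompose $V=\sum_aR_aS_a$ under $\SU(3)_C\times\SU(2)_L$, and put
\begin{equation}
\Delta V=\sum_a\ell(S_a)\,R_a\in\Z[\Lambda],\qquad \nu(V)=q(\Delta V).
\end{equation}
If $V$ is real under $H$, then $\Delta V$ is self-conjugate, and $\nu(V)=0$ by (\ref{qC}). Also $\Delta F=C+1$, so $\nu(F)=1$. Consequently
\begin{equation}\label{nun}
\nu(V)=n\qquad\hbox{if $V$ contains $n$ families.}
\end{equation}

The product rule for the Dynkin index gives $\Delta(VW)=V_c\,\Delta W+W_c\,\Delta V$. From (\ref{key}) and (\ref{inS}) we obtain, for $V,W\in R(G)$,
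\begin{equation}\label{leib}
\nu(VW)\equiv(\dim V)\,\nu(W)+(\dim W)\,\nu(V)\pmod M .
\end{equation}
Each $\alpha_i$ obeys the same product rule. It is thus sufficient to compare $\nu$ with the $\alpha_i$ on the generators of $R(G)$.

On $R(K)$ both vanish, the former because $q(1)=0$. For the exterior powers, Appendix.1 gives
\begin{equation}
\Delta(\wedge^sA_i)=\sum_{r=1}^s(-1)^{r-1}\,r\,(\wedge^{s-r}A_i)_c\ \psi^r(\Delta A_i),
\end{equation}
where $\psi^r$ multiplies every weight by $r$. We apply $q$, and use (\ref{key}), (\ref{inS}) and the first relation in (\ref{qprop}). The result is
\begin{equation}
\nu(\wedge^sA_i)\equiv\nu(A_i)\sum_{r=1}^s(-1)^{r-1}r^2\binom{N_i}{s-r}
=\nu(A_i)\,\alpha_i(\wedge^sA_i)\pmod M ,
\end{equation}
where the last equality is (\ref{Aal}). It follows that
\begin{equation}\label{main}
\boxed{\ \nu(V)\equiv\sum_{i=1}^k\nu(A_i)\,\alpha_i(V)\pmod M\qquad\hbox{for every }V\in R(G).\ }
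\end{equation}
Together with (\ref{nun}), this proves (III).

Only the fermions which carry both color and weak isospin contribute to $\nu$. Thus (III) also holds if arbitrary light color singlets and weak singlets are added, with $n$ understood as the net number of quark doublets.

\section{Cancellation of anomalies}\label{can}

We now show that (III) is the only restriction for the groups
\begin{equation}\label{G2}
G=\SU(3m_1)\times\cdots\times\SU(3m_k)\times\SU(N)\times\Uo_X,\qquad N\ge2 .
\end{equation}
Let $A_0$ be the defining representation of $\SU(N)$, and $x^y$ the singlet with $X=y\in y_0\Z$. The embedding of $H$ is specified by
\begin{equation}\label{emb}
A_i|_H=C\,T_i\ \ (i\ge1),\qquad A_0|_H=Dz^b+\sum_{a=3}^Nz^{b_a},\qquad x^y|_H=z^y .
\end{equation}
Here $T_i$ is any $m_i$-dimensional representation of $\SU(2)_L\times\Uo_Y$ with traceless generators, and $2b+\sum_ab_a=0$. The 331 group is the case $k=1$, $m_1=1$, $N=3$. Chiral color \cite{FG} corresponds to $k=2$, $m_1=m_2=1$.

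\medskip\noindent
{\bf (IV)} {\it Let $m=\gcd(m_1,\dots,m_k)$. If $V|_H$ is anomaly-free, there is an anomaly-free representation $V'$ of the group {\rm(\ref{G2})} with $V'|_H\simeq m\,V|_H$. If one family can be embedded, then}
\begin{equation}
{\cal N}(G)=m\,\Z .
\end{equation}

The second assertion follows from the first and (III). To prove the first, write $h=(h_1,\dots,h_k,h_0,\xi)$, with $\xi$ normalized so that $x^{y_0}$ has the eigenvalue $\xi$. The local anomalies are
\begin{equation}\label{P3}
P_3(V)=\sum_{i=0}^k\left(\alpha_i\,\Tr h_i^3+3\gamma_i\,\xi\,\Tr h_i^2\right)+\delta\,\xi^3,
\qquad P_1(V)=\eta\,\xi .
\end{equation}
The traces are in the defining representations, the coefficients are integers, and the $\alpha_0$ term is absent for $N=2$. We cancel the coefficients in three steps.

\medskip\noindent
(a) {\it The factors containing color.}
On the Lie algebra of $H$ we have $h_i=c\otimes1+1\otimes\tau_i$ for $i\ge1$, with $c$ and $\tau_i$ traceless. Hence
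\begin{equation}
\Tr h_i^3=m_i\Tr c^3+3\Tr\tau_i^3,\qquad \Tr h_i^2=m_i\Tr c^2+3\Tr\tau_i^2 .
\end{equation}
Since $V|_H$ is anomaly-free, the coefficients of $\Tr c^3$ and $\xi\,\Tr c^2$ vanish. Therefore the vectors $\vec\alpha=(\alpha_1,\dots,\alpha_k)$ and $\vec\gamma=(\gamma_1,\dots,\gamma_k)$ belong to the lattice
\begin{equation}\label{lat}
\Gamma=\Big\{\vec a\in\Z^k:\ \sum_im_ia_i=0\Big\}.
\end{equation}

The ring $R(\SU(2)_L\times\Uo_Y)$ is generated by $D$ and the $z^y$. We define a ring homomorphism $\sigma$ from it to $R(\SU(N)\times\Uo_X)$ by
\begin{equation}
\sigma(z^y)=x^y,\qquad \sigma(D)=x^{-b}\Big(A_0-\sum_ax^{b_a}\Big).
\end{equation}
It satisfies $\sigma(T)|_H=T$. Hence the elements
\begin{equation}
E_{ij}=A_i\,\sigma(T_j)-A_j\,\sigma(T_i),\qquad E'_{ij}=(x^{y_0}-1)\,E_{ij}\qquad(i,j\ge1)
\end{equation}
restrict to zero on $H$. The trace of $X$ on $\sigma(T_i)$ equals that of $Y$ on $T_i$, which is zero. With $\vec e_i$ the unit vectors, we obtain
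\begin{equation}
\begin{aligned}
\vec\alpha(E_{ij})&=m_j\vec e_i-m_i\vec e_j, &\qquad \vec\gamma(E_{ij})&=0,\\
\vec\alpha(E'_{ij})&=0, & \vec\gamma(E'_{ij})&=m_j\vec e_i-m_i\vec e_j .
\end{aligned}
\end{equation}
Choose integers $u_j$ with $\sum_ju_jm_j=m$. Every $\vec a\in\Gamma$ satisfies
\begin{equation}
\sum_{i,j}a_iu_j\,(m_j\vec e_i-m_i\vec e_j)=m\,\vec a .
\end{equation}
It follows that
\begin{equation}
V_1=mV-\sum_{i,j\ge1}u_j\left(\alpha_i(V)E_{ij}+\gamma_i(V)E'_{ij}\right)
\end{equation}
has $\vec\alpha=\vec\gamma=0$, and that $V_1|_H=mV|_H$.

\medskip\noindent
(b) {\it The factor $\SU(N)$.}
The weak Dynkin index of $V_1$ is
\begin{equation}
\ell(V_1)=\ell_0(V_1)+3\sum_{i\ge1}\ell(T_i)\,\ell_i(V_1).
\end{equation}
It is even, because $V|_H$ has no Witten anomaly \cite{Witten}. By (\ref{par}), $\ell_i(V_1)\equiv\alpha_i(V_1)=0$ modulo 2 for $i\ge1$. Hence $\ell_0(V_1)$ is even.

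For $N=2$ this is the cancellation of the global anomaly of $G$, and we put $V'=V_1$. For $N\ge3$ there is no global anomaly, and (\ref{par}) shows that $\alpha_0(V_1)$ is even. The element
\begin{equation}
E_0=\sigma(D)-\overline{\sigma(D)}
\end{equation}
restricts to zero on $H$ and has $\alpha_0=2$ and $\vec\alpha=\vec\gamma=0$. We then put $V'=V_1-\frac12\alpha_0(V_1)E_0$.

\medskip\noindent
(c) {\it The remaining coefficients.}
Only $\gamma_0$, $\delta$ and $\eta$ can now be nonzero. The restriction of (\ref{P3}) to $H$ vanishes. Its $\SU(2)_L^2\Uo_Y$ coefficient gives $\gamma_0=0$, its $\Uo_Y^3$ coefficient then gives $\delta=0$, and $P_1$ gives $\eta=0$. This completes the proof of (IV).

\section{Number of families}\label{fam}

\noindent
(1) {\it The 331 group: $d=1$.}

For $k=m_1=1$ the lattice (\ref{lat}) is zero. By the steps (a) and (c), a 331 spectrum is anomaly-free if and only if its light part is anomaly-free under $H$ and $\alpha_0=0$. Moreover, $A_1|_H=C$ and the map $\sigma$ show that every element of $R(H)$ is a restriction from $G$. By (IV), every anomaly-free light spectrum has an anomaly-free 331 completion, for every rational $b$.

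The model of \cite{KMMT} has $b=-1/2$ and $b_3=1$. It contains three families and has $\alpha_0=3+3-6=0$, in agreement with (I). Its third family alone has $\alpha_0=4$. This is cancelled by two copies of
\begin{equation}
(1,\bar3,0)+(1,\bar3,-1)+(1,1,1)+(1,1,2),
\end{equation}
which is real under $H$. As in the earlier examples \cite{PFS,DMO}, the rule of three is lost when the fermion content is changed.

\medskip\noindent
(2) {\it Arbitrary $d$.}

For $m\ge2$, take
\begin{equation}
G_m=\SU(3m)\times\SU(3m)\times\SU(2)\times\Uo_X ,
\end{equation}
with $b=0$ and
\begin{equation}\label{TS}
T_1=Dz^{1-m/2}+\sum_{r=2}^{m-1}z^{r-(m-1)/2},\qquad
T_2=\sum_{r=0}^{m-1}z^{r-(m-1)/2}.
\end{equation}
Both have dimension $m$ and traceless hypercharge. With $s=(3m-5)/6$, put
\begin{equation}\label{one}
V^{(1)}=A_1x^s+\bar A_2x^{-s}+A_0x^{-1/2}+x .
\end{equation}
Its restriction is
\begin{equation}
V^{(1)}|_H=F+\sum_{r=2}^{m-1}\left(Cz^{r-1/3}+\bar Cz^{1/3-r}\right)\simeq F .
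\end{equation}
Thus one family can be embedded, and (IV) gives
\begin{equation}
{\cal N}(G_m)=m\,\Z .
\end{equation}
Together with (\ref{dG}) and the example (1), this shows that the possible values of $d$ are exactly the positive integers.

An explicit anomaly-free spectrum with $m$ families is
\begin{equation}\label{many}
V^{(m)}=m\,V^{(1)}+A_2\,T_1\,x^{s}+\bar A_1\,\bar T_2\,x^{-s},
\end{equation}
where $T_1$ and $T_2$ are read as representations of $\SU(2)\times\Uo_X$. The last two terms restrict to $CT_1T_2z^s$ and its conjugate. They cancel $\alpha_{1,2}$ and $\gamma_{1,2}$ of $mV^{(1)}$, and the other anomalies then vanish by the steps (b) and (c).

Two scalar multiplets suffice for the heavy masses. The first is a map from $A_2T_1$ to $A_1T_2$, whose VEV interchanges $T_1$ and $T_2$ in $CT_1T_2$. It pairs the last two terms of (\ref{many}). The second is a map from $A_1$ to $A_2$, whose VEV is the identity on the extra quarks with $r\ge2$ and zero elsewhere.

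These VEVs also preserve the diagonal center $\Z_{3m}$. For this particular vacuum, the condition $m\,|\,n$ can be read as the cancellation of the anomaly of a discrete quark number, as in \cite{BGW,Davighi}. The content of (III) is that the condition persists when this symmetry is broken, whatever representations contain the light and heavy fermions.

\medskip\noindent
(3) {\it An extension of the 331 model with $d=3$.}

For $m=3$, the representation $T_1$ in (\ref{TS}) is the restriction of the $\SU(3)_L$ triplet of \cite{KMMT}. We may therefore take
\begin{equation}\label{G9}
G=\SU(9)\times\SU(9)\times\SU(3)_L\times\Uo_X .
\end{equation}
It contains the 331 group, under which the two nonets become
\begin{equation}
A_1\to(3,3,0),\qquad A_2\to(3,1,-1)+(3,1,0)+(3,1,1).
\end{equation}
The representation $(9,1,1,\frac23)+(1,\bar9,1,-\frac23)+(1,1,3,0)$ reduces to the third family of \cite{KMMT}, apart from vector-like lepton singlets. Hence ${\cal N}(G)=3\Z$ by (IV). An anomaly-free spectrum with three families is
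\begin{equation}
\begin{aligned}
&3\,(9,1,1,\tfrac23)+3\,(1,\bar9,1,-\tfrac23)+(1,9,3,\tfrac23)\\
&+(\bar9,1,1,\tfrac13)+(\bar9,1,1,-\tfrac23)+(\bar9,1,1,-\tfrac53)\\
&+6\,(1,1,\bar3,-1)+3\,(1,1,\bar3,0)+6\,(1,1,1,2)+6\,(1,1,1,1).
\end{aligned}
\end{equation}
The coefficients of $\SU(3)_L^3$, $\SU(3)_L^2\Uo_X$ and $\Uo_X^3$ are $9-9$, $6-6$ and $-36+36$, where the first number comes from the quarks and the second from the leptons. No anomaly-free spectrum of (\ref{G9}), however large its representations, contains one, two, four or five families.

\medskip\noindent
(4) {\it Simple groups.}

Embed $H$ in $\SU(6m+3)$ so that the defining representation restricts to $V^{(1)}|_H$. Its color content is $m(C+\bar C)$ together with three singlets. By (II) and (III), $d$ is a nonzero multiple of $m$. Thus $d$ is unbounded even among simple groups.

\section{Discussion}\label{dis}

We have compared the anomalies before and after the SSB in both directions. The cancellation always survives the SSB, and it requires neither the distinction between singlets introduced in \cite{KMMT} nor the resulting restriction on the quark mixing. In the opposite direction, when one family can be embedded, the anomalies before the SSB impose on the family number a condition $d\,|\,n$ and nothing more. Every $d$ is possible. The 331 group has $d=1$, while the group (\ref{G9}) makes the rule of three independent of the fermion content.

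The result also limits the Wess--Zumino terms which heavy fermions can generate. The anomaly of $n$ copies of (\ref{one}) vanishes on $H$ for every $n$, but fermions which become heavy can cancel it if and only if $m$ divides $n$.

We have assumed that fermions leave the light spectrum through bilinear mass terms, and that the anomalies cancel among the fermions. Confinement of additional gauge groups, mass generation by strong interactions, and Wess--Zumino terms added by hand lie outside these assumptions. We have not constructed scalar potentials or studied the running of the couplings, and the examples are not proposed as realistic models. For groups outside the class (\ref{G2}), the statements (II) and (III) constrain $d$ but need not determine it. Finally, since ${\cal N}(G)$ is a group, choosing $n=3$ among the multiples of three always requires a condition other than the anomaly cancellation.

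\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix.1}

For a representation $A$ with weights $\mu$, put $\psi^rA=\sum_\mu e^{r\mu}$. Then
\begin{equation}
\sum_st^s\wedge^sA=\prod_\mu(1+te^\mu)=\exp\sum_{r\ge1}\frac{(-1)^{r-1}}{r}\,t^r\,\psi^rA .
\end{equation}
Let ${\cal D}$ be an additive map with ${\cal D}(VW)=\varphi(V)\,{\cal D}W+\varphi(W)\,{\cal D}V$, where $\varphi$ is a ring homomorphism. Applying ${\cal D}$ to the exponential gives
\begin{equation}\label{Ader}
{\cal D}(\wedge^sA)=\sum_{r=1}^s\frac{(-1)^{r-1}}{r}\,\varphi(\wedge^{s-r}A)\,{\cal D}(\psi^rA).
\end{equation}
For ${\cal D}=\Delta$ we have $\varphi(V)=V_c$ and $\Delta(\psi^rA)=r^2\psi^r(\Delta A)$, since the Dynkin index is quadratic in the weak weights. This gives the formula used in \S\ref{tri}.

The maps $\alpha_i$ and $\ell_i$ obey the product rule with $\varphi=\dim$, because the generators of $\SU(N_i)$ are traceless. Using $\alpha_i(\psi^rA_i)=r^3$ and $\ell_i(\psi^rA_i)=r^2$, we obtain
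\begin{align}
\alpha_i(\wedge^sA_i)&=\sum_{r=1}^s(-1)^{r-1}r^2\binom{N_i}{s-r},\label{Aal}\\
\ell_i(\wedge^sA_i)&=\sum_{r=1}^s(-1)^{r-1}r\binom{N_i}{s-r}.
\end{align}
The first is a form of the known anomaly of antisymmetric tensors \cite{BG}. Since $r^2\equiv r$ modulo 2, the product rule yields the known parity relation \cite{GMZO}
\begin{equation}\label{par}
\alpha_i(V)\equiv\ell_i(V)\pmod2\qquad(N_i\ge3).
\end{equation}

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix.2}

When the local anomalies vanish, the global anomaly is a homomorphism from the bordism group $\Omega_5^{\rm Spin}(BG)$ to $\Uo$, and it is additive in $V$ \cite{GEM,DGL}. For compact connected $G$, the homology of $BG$ is finitely generated in each degree and is rationally zero in odd degrees. The groups $\Omega_*^{\rm Spin}$ are also rationally zero in odd degrees. Hence $\Omega_5^{\rm Spin}(BG)$ is finite, as used in \S\ref{hea}.

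For the groups (\ref{G2}) we follow the method of \cite{GEM,DGL}. The integral cohomology of $BG$ is a polynomial ring in the first Chern class $c_1$ of $\Uo_X$ and the Chern classes $c_2^{(i)},c_3^{(i)},\dots$ of the other factors. Since $\Omega_3^{\rm Spin}=\Omega_5^{\rm Spin}=0$, the only term of total degree five in the Atiyah--Hirzebruch spectral sequence is $H_4(BG;\Z_2)$.

The incoming differential on the second page is the reduction modulo 2 followed by the dual of $Sq^2$, and the outgoing one is the dual of $Sq^2$. The reduction is onto, because the homology has no torsion. The term surviving to the third page is therefore dual to the middle cohomology of
\begin{equation}
H^2(BG;\Z_2)\xrightarrow{\ Sq^2\ }H^4(BG;\Z_2)\xrightarrow{\ Sq^2\ }H^6(BG;\Z_2).
\end{equation}
We have $Sq^2c_1=c_1^2$, $Sq^2c_1^2=0$ and $Sq^2c_2^{(i)}=c_3^{(i)}$, with $c_3=0$ for $\SU(2)$.

For $N\ge3$ the sequence is exact, and there is no global anomaly. For $N=2$ the bordism group has order at most two. Witten's anomaly \cite{Witten}, with the phase $(-1)^{\ell_0(V)}$, detects a nonzero element and is thus the only global anomaly. The latter case includes $H$ itself.

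\end{document}
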